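\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\av}{av}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}

\title{Interference Alignment with Local CSIT and Full Diversity for $X$ Networks with Any Number of Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Space-time codes combined with channel inversion align interference in $X$ networks with two receivers, even when each transmitter knows only its own channels (local CSIT). With $M$ antennas per node, such schemes give fewer than $2M$ degrees of freedom (DoF) in total, and further receivers were not known to help. We show that the sum DoF with local CSIT is unbounded. For any number $J$ of receivers, we construct a linear scheme over a constant channel that gives \emph{every} receiver arbitrarily close to $M-\frac{1}{2M}$ DoF, provided that the number $K$ of transmitters exceeds a threshold independent of the SNR. Full cooperation would give $M$. The scheme has finite block length and attains the largest possible diversity gain, $M^2$, with any fixed finite constellation. We also prove two converses for linear schemes. First, even global CSIT cannot raise the limiting sum rate by more than $\frac{1}{2M}$. Second, with local CSIT the sum rate is $O(M\log KJ)$, so a number of transmitters exponential in $J$ is unavoidable. For fixed $M$ and $2\le J\le K$, the best linear sum rate with local CSIT is $\Theta(\min\{J,\log K\})$.
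\end{abstract}

\section{Introduction}\label{sec1}
Exact capacity results for Gaussian interference networks are rare, and much of what is known concerns the degrees of freedom (DoF), the coefficient of $\log \mathrm{SNR}$ in the sum capacity. The basic one-hop model is the $(K,J,M)$-$X$ Network, in which each of $K$ transmitters (Tx) has a message for each of $J$ receivers (Rx) and all nodes have $M$ antennas. Interference alignment (IA) gives it a sum DoF of $\frac{4M}{3}$ for $K=J=2$ \cite{JaS}, and of $\frac{MKJ}{K+J-1}$ in general \cite{CaJ,SGGJ}. The general result assumes that every transmitter knows every channel gain (global CSIT). It also relies either on channel variation or on real interference alignment \cite{MOMK,ZaW}. Linear beamforming without symbol extension, with equally many streams per message, stays below $2M$ \cite[Theorem 3]{SGGJ}.

A separate line of work asks what IA can do when each transmitter knows only its outgoing channels (local CSIT), and whether it can provide diversity at the same time. Li, Jafarkhani and Jafar \cite{LJJ} combined the Alamouti code with channel inversion in the $(2,2,2)$-$X$ Network. Ganesan and Rajan \cite{GaR} obtained the optimal sum DoF and a diversity gain of at least four in the $(2,2,4)$-$X$ Network, and asked for more schemes of this kind. Ganesan and Srinath \cite{GaS} treated all $M$, with diversity gain $M+1$. With $K$ transmitters and two receivers, local CSIT achieves $\frac{2KM}{K+1}$ DoF over fading channels \cite{CaJ,LTH}. For $J>2$, the lower bound in \cite{LTH} is obtained by serving only two receivers, and the DoF with local CSIT is listed as unknown in \cite{YFSJ}.

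Two approaches do serve many receivers with local CSIT, each under an additional assumption. Subspace IA \cite{SuT} requires channel matrices that factor as Kronecker products. Opportunistic IA \cite{JPS} requires a user population that grows polynomially with the SNR. To our knowledge, no scheme with local CSIT was known to exceed $2M$ DoF in a fixed $X$ network with generic channels. For a generic constant channel, we also know of no linear scheme whose sum DoF per antenna grows without bound, even with global CSIT.

In this paper we remove the restriction to two receivers. We work with constant generic channels, as in \cite{LJJ,GaR,GaS}, and prove the following.
\begin{itemize}
\item For all $J$ and $M$, and $K$ large enough, a linear scheme with local CSIT achieves a sum DoF arbitrarily close to $JM\big(1-\frac{1}{2M^2}\big)$ (Theorem~\ref{thm1}). No scheme of any kind exceeds $JM$. For four antennas, local CSIT thus recovers $\frac{31}{32}$ of the DoF of full cooperation.
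\item The same scheme has diversity gain $M^2$ with any fixed finite constellation (Theorem~\ref{thm2}).
\item No linear scheme exceeds $JM-\frac{J-1}{2M}$, even with global CSIT (Theorem~\ref{thm4}). This is within $\frac1{2M}$ of the limit of our scheme, for every $J$.
\item No linear scheme with local CSIT exceeds $M(3+2\ln K+3\ln J)$, whatever its block length (Theorem~\ref{thm5}). For $J\le K$, this determines the order of growth of the best linear sum rate for fixed $M$, and determines it within a factor $O(\log\log K)$ uniformly in $M$ (Theorem~\ref{thm3} and Corollary~\ref{cor2}).
\end{itemize}

Section~\ref{sec2} gives the model, and Section~\ref{sec3} explains why the earlier schemes stop at two receivers. Section~\ref{sec4} presents the new scheme, and Section~\ref{sec5} the upper bounds. Section~\ref{sec6} lists open questions. The proofs are in the appendices.

{\em Notations:} We write $a^R$ and $a^I$ for the real and imaginary parts of $a$, and $A^H$ for the conjugate transpose of $A$. The symbol $\|\cdot\|$ is the Euclidean or Frobenius norm, and $\|\cdot\|_{\rm op}$ is the operator norm. The norm of a polynomial is that of its coefficient vector. For self-adjoint operators, $A\preceq B$ means that $B-A$ is positive semidefinite.

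\section{System Model}\label{sec2}
Over $T$ channel uses, Rx-$j$ observes
\begin{align}\label{eq:model}
Y_j=\sum_{i=1}^{K}H_{ij}X_i+N_j ,\qquad j=1,\dots,J,
\end{align}
where $X_i\in\C^{M\times T}$, $H_{ij}\in\C^{M\times M}$, and the entries of $N_j$ are i.i.d.\ $\mathcal{CN}(0,1)$. We assume $J\ge2$. The channels are constant during transmission. The power constraint $\E\|X_i\|^2\le TP$ applies to every channel realization. With local CSIT, Tx-$i$ knows $H_{i1},\dots,H_{iJ}$ and nothing else. The receivers know all the gains.

The real and imaginary parts of all gains are independent and continuously distributed. For the diversity gain and in Theorem~\ref{thm5}, the gains are i.i.d.\ $\mathcal{CN}(0,1)$ (Rayleigh fading).

\begin{definition}\label{def1}
A \emph{linear scheme} consists of a block length $T$, integers $b_{ij}\ge0$, and $\R$-linear maps $F_{ij}:\R^{b_{ij}}\to\C^{M\times T}$ that depend measurably on the CSIT of Tx-$i$. Tx-$i$ sends $X_i=\sum_jF_{ij}(s_{ij})$. We require that, almost surely, the noiseless output at each Rx-$j$ determines $s_{1j},\dots,s_{Kj}$, whatever the other symbols are. The \emph{sum rate} is
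\begin{align*}
R=\frac1{2T}\sum_{i,j}b_{ij}
\end{align*}
complex symbols per channel use (cspcu).
\end{definition}

This definition allows precoding, conjugation, symbol extension and any linear space-time block code. With Gaussian codebooks and zero-forcing, a linear scheme achieves $R$ DoF. Indeed, each real symbol supports $(\frac12-\epsilon)\log P$ bits for almost every channel once $P$ is large, so the rates can be fixed in advance. We write $R^*(K,J,M)$ for the supremum of $R$ over linear schemes with local CSIT under Rayleigh fading.

When the symbols come from a fixed finite constellation, the \emph{diversity gain} is $-\lim_{P\to\infty}\log P_e/\log P$, where $P_e$ is the error probability averaged over the fading. It is at most $M^2$. The reason is that the message from Tx-$i$ to Rx-$j$ travels only through $H_{ij}$, and the event $\|H_{ij}\|^2\le1/P$ has probability of order $P^{-M^2}$ \cite{ZhT}.

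\section{Background - Alignment with Local CSIT}\label{sec3}
\subsection{Review of the Schemes for Two Receivers}
The schemes of \cite{LJJ,GaR,GaS} share one principle. Each Rx-$j$ has a real subspace $\mathcal I_j\subset\C^{M\times T}$, fixed in advance and reserved for interference. For example, $\mathcal I_j$ may be an Alamouti code padded with a zero column. Tx-$i$ sends its symbols for Rx-$1$ inside $H_{i2}^{-1}\mathcal I_2$, and its symbols for Rx-$2$ inside $H_{i1}^{-1}\mathcal I_1$. Each receiver then projects out its reserved subspace.

\subsection{The Difficulty with More Receivers}
With $J$ receivers, a signal for Rx-$q$ has to lie in
\begin{align}\label{eq:intersection}
\bigcap_{j\ne q}H_{ij}^{-1}\mathcal I_j .
\end{align}
For subspaces in general position, this intersection is zero unless their codimensions add up to less than $2MT$. The codimension of $\mathcal I_j$ bounds the number of real symbols that Rx-$j$ decodes. Summing the condition over $q$ gives $R<\frac{JM}{J-1}\le2M$.

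We therefore need fixed subspaces of very small relative dimension for which (\ref{eq:intersection}) is nonzero for \emph{every} channel. Our construction uses three earlier ideas: one tensor factor per receiver \cite{SuT}, signatures made of monomials in the channel gains \cite{CaJ}, and separate treatment of real and imaginary parts \cite{CJW}. In \cite{SuT} the tensor structure must be present in the channel, and in \cite{CaJ} the monomials are evaluated along a varying channel. Here the code creates the tensor structure, and each transmitter evaluates the monomials at its own constant channel.

\section{Polynomial Transmission Scheme for the $(K,J,M)$-$X$ Network}\label{sec4}
\subsection{An Example with One Antenna}
Let $M=1$, $K=2^{J-1}$ and $T=2^J$. Label the time slots by $t=(t_1,\dots,t_J)\in\{R,I\}^J$, and fix nonzero complex numbers $g_i$. In slot $t$, Tx-$i$ sends a multiple of the real number
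\begin{align*}
\sum_{q=1}^J s_{iq}\,g_i^{t_q}\prod_{l\ne q}H_{il}^{t_l},
\end{align*}
where $s_{iq}$ is a real symbol for Rx-$q$.

Rx-$j$ pairs up the slots that differ only in $t_j$. It takes the real part of its output in the slot with $t_j=I$ and subtracts the imaginary part in the slot with $t_j=R$. Every term with $q\ne j$ acquires the factor $H_{ij}^RH_{ij}^I-H_{ij}^IH_{ij}^R=0$. Up to the power scaling, what remains is
\begin{align*}
\sum_{i}s_{ij}\big(H_{ij}^Rg_i^I-H_{ij}^Ig_i^R\big)\prod_{l\ne j}H_{il}^{t_l}.
\end{align*}
These are $2^{J-1}$ equations in the $2^{J-1}$ desired symbols, and they are almost surely independent. The sum rate is $J/4$, which exceeds $2$ for $J\ge9$.

\subsection{The General Scheme}
Put $m=2M^2$, and identify $\C^{M\times M}$ with $\R^m$ by listing the real and imaginary parts of the entries. Let $h_{ij}\in\R^m$ correspond to $H_{ij}$, and let $\hat h_{ij}=h_{ij}/\|h_{ij}\|$. We call $M$ consecutive channel uses a \emph{frame}. In each frame, Tx-$i$ sends a real number $x_i$ times the $M\times M$ identity matrix. Rx-$j$ then observes $\sum_ih_{ij}x_i\in\R^m$ in white noise.

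Fix an integer $k\ge1$. Let $\mathcal S$ be the space of real homogeneous polynomials of degree $k$ in $z=(z^{(1)},\dots,z^{(m)})$. Its dimension is
\begin{align*}
D=\binom{k+m-1}{k}.
\end{align*}
Assign one such vector of formal variables, $z_j$, to each receiver. A codeword consists of $D^J$ frames, labelled by the monomials that have degree $k$ in each of $z_1,\dots,z_J$. Thus $T=MD^J$.

We read the values sent in these frames as the coefficients of a polynomial $x_i\in\mathcal S^{\otimes J}$. The noiseless output at Rx-$j$ is then the polynomial vector field $y_j=\sum_ih_{ij}x_i$.

For a vector field $y=(y_1,\dots,y_m)\in\mathcal S^m$, define
\begin{align*}
\curl y=\Big(\frac{\partial y_a}{\partial z^{(b)}}-\frac{\partial y_b}{\partial z^{(a)}}\Big)_{a<b},
\end{align*}
and let $\mathcal C$ be the image of $\mathcal S^m$ under this linear map.

\begin{lemma}\label{lem1}
(a) For every $h\in\R^m$, $\curl\big(h\,(h\cdot z)^k\big)=0$.

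(b) $\dim\mathcal C=(m-1)\frac{k}{k+1}D$.

(c) If $g\in\mathcal S$ is not a scalar multiple of the $k$th power of a linear form, then $h\mapsto\curl(hg)$ is injective on $\R^m$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app1}.
\end{IEEEproof}

The scheme uses
\begin{align}\label{eq:K0}
K_0=(m-1)\frac{k}{k+1}D^J=\dim\big(\mathcal C\otimes\mathcal S^{\otimes(J-1)}\big)
\end{align}
transmitters, and any others stay silent. Fix $g_1,\dots,g_{K_0}\in\mathcal S$, independently of the channel. Tx-$i$ has one real symbol $s_{iq}$ for each Rx-$q$, and sends
\begin{align}\label{eq:tx}
x_i=\alpha\sqrt P\sum_{q=1}^Js_{iq}\,g_i(z_q)\prod_{l\ne q}(\hat h_{il}\cdot z_l)^k .
\end{align}
This needs only local CSIT. Since the $\hat h_{il}$ are unit vectors, a constant $\alpha>0$ meets the power constraint for all channels.

Rx-$j$ applies $\curl_j$, the curl in the variables $z_j$. A term of $h_{ij}x_i$ with $q\ne j$ equals $\hat h_{ij}(\hat h_{ij}\cdot z_j)^k$ times a factor that does not involve $z_j$. By Lemma~\ref{lem1}(a), its curl vanishes. Hence
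\begin{multline}\label{eq:rx}
\curl_jy_j=\alpha\sqrt P\sum_{i=1}^{K_0}s_{ij}\,\curl_j\!\big(h_{ij}g_i(z_j)\big)\\
\times\prod_{l\ne j}(\hat h_{il}\cdot z_l)^k .
\end{multline}
In words, all interference arrives as a gradient in $z_j$, and a fixed linear map removes it exactly. Gradients occupy a fraction $\frac{k+m}{m(k+1)}$ of the receive space. This fraction depends on neither $J$ nor $K$, and tends to $1/m$ as $k$ grows.

\subsection{Rate and Diversity}
\begin{theorem}\label{thm1}
Let $K\ge K_0$. For almost every choice of $g_1,\dots,g_{K_0}$, (\ref{eq:tx}) is a linear scheme with local CSIT and sum rate
\begin{align}\label{eq:rate}
R=J\Big(M-\frac1{2M}\Big)\frac{k}{k+1}.
\end{align}
In particular, as $K\to\infty$, the sum DoF with local CSIT has a limit between $JM\big(1-\frac1{2M^2}\big)$ and $JM$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app1}.
\end{IEEEproof}

For finite constellations, Rx-$j$ projects its output orthogonally onto the complement of the kernel of $\curl_j$. It then performs minimum distance decoding of $s_{1j},\dots,s_{K_0j}$.

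\begin{theorem}\label{thm2}
Let $k\ge2$. For almost every choice of $g_1,\dots,g_{K_0}$, and for any fixed finite real constellations, the scheme has diversity gain $M^2$ under Rayleigh fading.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app2}.
\end{IEEEproof}

The construction uses only the fact that a frame turns each link into a generic vector of $\R^m$. It therefore applies to other networks.

\begin{corollary}\label{cor1}
Suppose that the transmitters have $M$ antennas, the receivers have $M'$ antennas, and there are $L$ subcarriers with independent constant gains. With enough transmitters, local CSIT gives each receiver arbitrarily close to
\begin{align*}
M'-\frac1{2LM}
\end{align*}
DoF per subcarrier. The same holds in a $J$-cell uplink with enough users per cell, where each user has a message only for its own base station.
\end{corollary}
\begin{IEEEproof}
Let a frame consist of $M$ channel uses on every subcarrier, with the same $x_i$ on all of them, and take $m=2LMM'$. The proof of Theorem~\ref{thm1} gives each receiver $(m-1)\frac k{k+1}$ real symbols per frame, and a frame contains $LM$ uses. In the uplink, each user sends only the term of (\ref{eq:tx}) for its own cell, and (\ref{eq:rx}) is unchanged.
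\end{IEEEproof}

Thus the gap to the interference-free value $M'$ vanishes as the number of subcarriers grows.

The threshold (\ref{eq:K0}) is exponential in $J$, with a base that depends on $M$. A variant of the scheme removes the dependence on $M$ at the cost of a constant factor in rate.

\begin{theorem}\label{thm3}
For every $M$, if $K\ge J!$, then there is a linear scheme with local CSIT and sum rate at least $JM/7$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app3}.
\end{IEEEproof}

\section{Upper Bounds for Linear Schemes}\label{sec5}
The scheme of Section~\ref{sec4} loses $\frac1{2M}$ DoF per receiver and needs exponentially many transmitters. Neither feature can be avoided by a better linear design.

\begin{theorem}\label{thm4}
For every $K$, every linear scheme, even with global CSIT, satisfies
\begin{align*}
R\le JM-\frac{J-1}{2M}.
\end{align*}
\end{theorem}
\begin{IEEEproof}
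See Appendix~\ref{app4}.
\end{IEEEproof}

This bound exceeds the limit of (\ref{eq:rate}) by $\frac1{2M}$ in total, however large $J$ is. Hence, letting $K\to\infty$ and then $J\to\infty$, the best linear rate per receiver is exactly $M-\frac1{2M}$, with either local or global CSIT.

\begin{theorem}\label{thm5}
For all $K$, $J$ and $M$,
\begin{align*}
R^*(K,J,M)\le M\,(3+2\ln K+3\ln J).
\end{align*}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app5}.
\end{IEEEproof}

In particular, a linear scheme with local CSIT needs $K\ge e^{\Omega(J)}$ to reach any fixed fraction of $JM$.

\begin{corollary}\label{cor2}
For fixed $M$ and $2\le J\le K$,
\begin{align*}
R^*(K,J,M)=\Theta\big(\min\{J,\log K\}\big).
\end{align*}
For large $K$ and uniformly in $M$ and $J\le K$, the sum rate $R^*$ is within a factor $O(\log\log K)$ of $M\min\{J,\log K\}$.
\end{corollary}
\begin{IEEEproof}
Theorems~\ref{thm4} and \ref{thm5} give $R^*\le M\min\{J,3+5\ln K\}$. A single link gives $R^*\ge M$. We may also serve only $J'\le J$ receivers. If $(2M^2)^{J'+1}\le K$, then Theorem~\ref{thm1} with $k=1$ gives $R^*\ge J'M/4$. If $J'!\le K$, then Theorem~\ref{thm3} gives $R^*\ge J'M/7$. Take the largest admissible $J'$ in each case.
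\end{IEEEproof}

\section{Conclusion}\label{sec6}
Over a constant channel, local CSIT is enough to align interference at any number of receivers simultaneously. With sufficiently many transmitters, a linear scheme of finite block length comes within $\frac1{2M}$ DoF per receiver of full cooperation and has full diversity. Among linear schemes, this limiting rate is optimal up to $\frac1{2M}$ in total, and the exponential number of transmitters is necessary.

The results have clear limits. The channel must stay constant over a block whose length is exponential in $J$. The gain relies on many transmitters per receiver, so it does not apply to the $K$-user interference channel. Theorems~\ref{thm4} and \ref{thm5} cover linear schemes only. It remains open whether nonlinear codes with local CSIT can recover the last $\frac1{2M}$ DoF per receiver on a single constant carrier, and whether they can beat the logarithmic growth in $K$.

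\appendices
\section{Proofs of Lemma~\ref{lem1} and Theorem~\ref{thm1}}\label{app1}
\begin{IEEEproof}[Proof of Lemma~\ref{lem1}]
(a) The field $h(h\cdot z)^k$ is the gradient of $(h\cdot z)^{k+1}/(k+1)$, and gradients have zero curl.

(b) Suppose that $\curl y=0$. By Euler's identity,
\begin{align*}
\frac{\partial (z\cdot y)}{\partial z^{(b)}}=y_b+\sum_az^{(a)}\frac{\partial y_b}{\partial z^{(a)}}=(k+1)y_b .
\end{align*}
So the kernel of the curl consists exactly of the gradients of homogeneous polynomials of degree $k+1$. Its dimension is $\binom{k+m}{k+1}=\frac{k+m}{k+1}D$. Subtracting this from $mD$ gives the claim.

(c) If $h\ne0$ and $\curl(hg)=0$, then $\nabla g$ is everywhere parallel to $h$. Hence $g$ depends only on $h\cdot z$. Being homogeneous, it is a multiple of $(h\cdot z)^k$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm1}]
Fix $j$. Up to an almost surely nonzero scalar, the coefficient of $s_{ij}$ in (\ref{eq:rx}) is
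\begin{align*}
c_i=\curl(h_{ij}g_i)\otimes\bigotimes_{l\ne j}(h_{il}\cdot z_l)^k\in\mathcal C\otimes\mathcal S^{\otimes(J-1)}.
\end{align*}
As $h$ and $g$ vary, the elements $\curl(hg)$ span $\mathcal C$. By polarization, the $k$th powers of linear forms span $\mathcal S$. Vectors of the form $c_i$ therefore span the whole tensor product, and by (\ref{eq:K0}) some $K_0$ of them form a basis.

Different $c_i$ depend on disjoint sets of parameters. Hence $\det[c_1,\dots,c_{K_0}]$ is a nonzero polynomial in the coefficients of the $g_i$ and the entries of the $h_{il}$. For almost every choice of the $g_i$, it remains a nonzero polynomial in the $h_{il}$, and this holds for all $j$ at once. A nonzero polynomial in independent continuous random variables is almost surely nonzero.

Each receiver thus recovers $K_0$ real symbols in $MD^J$ channel uses. The sum rate is $JK_0/(2MD^J)$, which equals (\ref{eq:rate}).

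For the last assertion, the sum DoF is nondecreasing in $K$, the integer $k$ is arbitrary, and the receivers have $JM$ antennas in total.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm2}}\label{app2}
\begin{IEEEproof}
The scalar multiples of $k$th powers of linear forms make up a set of dimension at most $m$. For $k\ge2$ we have $m<D$, so Lemma~\ref{lem1}(c) applies to almost every $g_i$. Below, $c_1,c_2,\dots$ are positive constants that depend on neither $P$ nor the channel.

The projection at Rx-$j$ removes all interference and leaves white noise. Consider two desired symbol vectors with difference $e\ne0$, and choose $i$ with $e_i\ne0$. Condition on all gains except $h_{ij}$. By (\ref{eq:rx}), the curls of the two noiseless outputs differ by $\alpha\sqrt P\,(e_iAh_{ij}+w)$, where $w$ does not depend on $h_{ij}$ and
\begin{align*}
Ah=\curl(hg_i)\otimes\bigotimes_{l\ne j}(\hat h_{il}\cdot z_l)^k .
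\end{align*}
Norms multiply under tensor products, and $\|(\hat h\cdot z)^k\|$ is bounded away from zero on the unit sphere. With Lemma~\ref{lem1}(c), this gives $\|Ah\|\ge c_1\|h\|$.

Let $h_0$ minimize $\|e_iAh+w\|$ over $h$. Then $\|e_iAh+w\|\ge c_2\|h-h_0\|$. The map $\curl_j$ is a fixed linear map that factors through the projection. So the two projected outputs are at distance at least $c_3\sqrt P\,\|h_{ij}-h_0\|$.

Since $h_{ij}\in\R^m$ has a bounded density, the conditional pairwise error probability is at most
\begin{align*}
\E\,e^{-c_4P\|h_{ij}-h_0\|^2}\le c_5P^{-m/2}=c_5P^{-M^2}.
\end{align*}
Averaging over the other gains and applying the union bound gives $P_e=O(P^{-M^2})$. The matching lower bound was noted in Section~\ref{sec2}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm3}}\label{app3}
\begin{IEEEproof}
For $M=1$, apply Theorem~\ref{thm1} with $k=1$, since $K_0=2^{J-1}\le J!$. Now let $M\ge2$ and $T=M^J$. View a signal as a tensor in $(\C^M)^{\otimes(J+1)}$, in which factor $0$ is the antenna index and factors $1,\dots,J$ index time.

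Let $\mathcal V_q$ be the space of tensors that are symmetric in the $J$ factors other than $q$. Its dimension, divided by that of the whole space, is
\begin{align*}
\delta=\binom{M+J-1}{J}M^{-J}\ge\frac1{J!}.
\end{align*}
To send to Rx-$q$, Tx-$i$ takes a tensor in $\mathcal V_q$ and applies $H_{il}$ to factor $l$, for every $l\notin\{0,q\}$. At Rx-$j$, the channel applies $H_{ij}$ to factor $0$. If $j\ne q$, the result is symmetric in factors $0$ and $j$. So Rx-$j$ removes all interference by projecting onto the space $\mathcal A_j$ of tensors that are antisymmetric in these two factors. This space has complex dimension $T(M-1)/2$.

Fix $q$, and let $\mathcal W_i$ be the image of $\mathcal V_q$ from Tx-$i$ at Rx-$q$. Put $\mathcal U_0=\mathcal A_q$ and $\mathcal U_i=\mathcal U_{i-1}\cap\mathcal W_i^\perp$. The projections of $\mathcal W_1,\dots,\mathcal W_K$ onto $\mathcal A_q$ span a space of dimension $\dim\mathcal A_q-\dim\mathcal U_K$.

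We first choose particular channels, one transmitter at a time. Let $\Pi$ and $\Psi$ be the orthogonal projections onto $\mathcal W_i$ and $\mathcal U_{i-1}$. Then
\begin{align*}
\dim\mathcal U_{i-1}-\dim\mathcal U_i=\operatorname{rank}(\Pi\Psi)\ge\tr(\Pi\Psi).
\end{align*}
If $H_{i1},\dots,H_{iJ}$ are independent Haar unitaries, they act independently on the $J$ factors other than $q$, and $\Pi$ acts as the identity on factor $q$. Schur's lemma then gives $\E\Pi=\delta I$. So some choice of these matrices has $\dim\mathcal U_i\le(1-\delta)\dim\mathcal U_{i-1}$. After $K\ge J!$ steps, $\dim\mathcal U_K\le e^{-1}\dim\mathcal A_q$.

Fix a basis of $\mathcal V_q$, and form the matrix whose columns are the projected images of its vectors from all transmitters. Its entries are polynomials in the gains. We have shown that some minor of size at least $(1-e^{-1})\dim\mathcal A_q$ is a nonzero polynomial, so this minor is almost surely nonzero. Send one complex symbol on each of its columns. This selection does not depend on the channel, and each transmitter can scale its own signal to meet the power constraint. Doing this for every $q$ gives
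\begin{align*}
R\ge(1-e^{-1})\frac{J(M-1)}2\ge\frac{JM}7 .
\end{align*}
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm4}}\label{app4}
\begin{IEEEproof}
Fix a channel for which all $H_{ij}$ are invertible and decoding succeeds. Let $\mathcal R_q\subset\C^T$ be the complex span of the rows of all signals intended for Rx-$q$. Put
\begin{align*}
\tau=\dim\sum_q\mathcal R_q\le T,\qquad \tau_j=\dim\sum_{q\ne j}\mathcal R_q .
\end{align*}
All noiseless outputs lie in a space of real dimension $2M\tau$.

Left multiplication by $H_{ij}$ preserves row spaces. So the rows of the interfering signals at Rx-$j$ span a space of dimension $\tau_j$. Each signal has $M$ rows, and hence the interference space at Rx-$j$ has real dimension at least $\tau_j/M$. Decodability now gives
\begin{align}\label{eq:count}
\sum_ib_{ij}+\frac{\tau_j}{M}\le2M\tau .
\end{align}

By submodularity of dimension,
\begin{align*}
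\tau-\tau_j\le\dim\sum_{q\le j}\mathcal R_q-\dim\sum_{q<j}\mathcal R_q .
\end{align*}
Summing over $j$ gives $\sum_j\tau_j\ge(J-1)\tau$. Summing (\ref{eq:count}) over $j$ then yields $\sum_{i,j}b_{ij}\le\big(2JM-\frac{J-1}M\big)\tau$. Divide by $2T$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm5}}\label{app5}
The proof has two steps. We first change the basis of the time dimension so that, on average, the transmit and receive subspaces overlap substantially. This is a form of the Kempf--Ness argument \cite{KeN}, and Forster \cite{For} used a similar normalization to prove rank bounds. We then show by a matrix Chernoff bound that local choices can avoid only a logarithmic amount of overlap.

Condition each $H_{ij}$ on having all its singular values in $[0.95,1]$. This event has positive probability, so decoding still succeeds almost surely. The $H_{ij}$ remain independent, and their law remains invariant under left and right multiplication by unitary matrices. In particular, $\E H_{ij}^HH_{ij}=\kappa I$ with $\kappa\ge0.9$. All expectations below are under this law.

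Regard $\mathcal E=\C^{M\times T}$ as a real space of dimension $n=2MT$, with inner product $\langle u,v\rangle=\operatorname{Re}\tr(u^Hv)$. An $M\times M$ matrix acts on $\mathcal E$ by left multiplication. Traces of operators on $\mathcal E$ are real traces. Put
\begin{align*}
t_i=\sum_jb_{ij},\qquad r_j=\sum_ib_{ij},\qquad b=\sum_{i,j}b_{ij},
\end{align*}
so that $R/M=b/n$. We may assume that $b\ge n$.

Let $V_i\subset\mathcal E$ be the span of the signals of Tx-$i$. Each desired symbol at Rx-$j$ equals $\langle u,\cdot\rangle$ applied to the noiseless output, for some filter $u$, which we take of minimal norm. Let $U_j$ be the span of these filters. The filters are biorthogonal to the transmit vectors. Hence, almost surely, $\dim V_i=t_i$, $\dim U_j=r_j$, and the following hold.
\begin{itemize}
\item[(i)] The form $\langle u,H_{ij}v\rangle$ on $U_j\times V_i$ has rank $b_{ij}$.
\item[(ii)] The form $\sum_{i,j}\langle u_j,H_{ij}v_i\rangle$ on $\bigoplus_jU_j\times\bigoplus_iV_i$ is nondegenerate.
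\item[(iii)] $V_i$ depends only on $H_{i1},\dots,H_{iJ}$.
\end{itemize}
For a deterministic $G\in GL_T(\C)$, we have $\langle uG^{-H},HvG\rangle=\langle u,Hv\rangle$. So (i)--(iii) persist when $V_i$ and $U_j$ are replaced by $V_iG$ and $U_jG^{-H}$. Let $\Pi_i$ and $\Psi_j$ be the orthogonal projections onto these new subspaces.

For a self-adjoint operator $Q$ on $\mathcal E$, let $\av(Q)=\E[\Theta^HQ\Theta]$, where $\Theta$ is a Haar unitary $M\times M$ matrix. The operator $\av(Q)$ commutes with all unitary matrices, including the scalar ones. It is therefore right multiplication by a Hermitian $T\times T$ matrix. Moreover, $\av$ is the orthogonal projection onto the space of such operators, for the trace inner product. Define
\begin{align*}
A=\av\Big(\sum_i\E\Pi_i\Big),\qquad B=\av\Big(\sum_j\E\Psi_j\Big).
\end{align*}
Both are positive semidefinite with trace $b$.

\begin{lemma}\label{lem2}
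For every $\epsilon>0$ there is a $G$ for which $\tr(AB)\ge b^2/n-2\epsilon b$.
\end{lemma}
\begin{IEEEproof}
For a subspace $V$, let $\ell_V(G)$ be the logarithm of the factor by which $v\mapsto vG$ scales volume on $V$. For a channel realization $H$, put
\begin{align*}
\phi_H(G)=\sum_i\ell_{V_i}(G)+\sum_j\ell_{U_j}(G^{-H}),
\end{align*}
and let $\phi=\E\phi_H$. With $\omega(G)=\ln\max\{\|G\|_{\rm op},\|G^{-1}\|_{\rm op}\}$, we have $|\phi_H(G)|\le2b\,\omega(G)$.

Let $\Delta_H>0$ be the absolute determinant of the form in (ii), computed in orthonormal bases. After the change by $G$, this determinant becomes $\Delta_He^{-\phi_H(G)}$. It is at most $b!$, since all entries of its matrix are at most $1$ in absolute value. Thus $\phi_H(G)\ge\ln(\Delta_H/b!)$ for all $G$.

Choose $c\ge0$ such that $\ln(\Delta_H/b!)<-c$ has probability at most $\epsilon/(2b)$. Then $\phi(G)\ge-c-\epsilon\,\omega(G)$. The sublevel sets of $\omega$ are compact, so the continuous function $\phi+2\epsilon\omega$ attains its minimum at some $G$.

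For a Hermitian $T\times T$ matrix $\Lambda$, we have $\omega(Ge^{s\Lambda})\le\omega(G)+|s|\,\|\Lambda\|_{\rm op}$. By minimality, the derivative of $\phi(Ge^{s\Lambda})$ at $s=0$ is at most $2\epsilon\|\Lambda\|_{\rm op}$ in absolute value. Let $\rho_\Lambda$ denote right multiplication by $\Lambda$. By dominated convergence, that derivative equals
\begin{align*}
\E\tr\Big(\Big(\sum_i\Pi_i-\sum_j\Psi_j\Big)\rho_\Lambda\Big)=\tr\big((A-B)\rho_\Lambda\big).
\end{align*}
Choose $\Lambda$ with $\rho_\Lambda=A$, so that $\|\Lambda\|_{\rm op}\le b$. Then
\begin{align*}
\tr(AB)\ge\tr(A^2)-2\epsilon b\ge b^2/n-2\epsilon b .
\end{align*}
\end{IEEEproof}

For the next lemma we use \cite[Lemma 3.4]{Tro}: independent random self-adjoint matrices $S_l$ satisfy
\begin{align}\label{eq:tropp}
\E\tr\exp\sum_lS_l\le\tr\exp\sum_l\log\E e^{S_l}.
\end{align}
Put $\gamma=1-e^{-1}$.

\begin{lemma}\label{lem3}
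Let $Z_1,Z_2,\dots$ be finitely many independent random operators on $\mathcal E$ with $0\preceq Z_l\preceq I$, and let $Z$ be their sum. Let $\Pi$ be a random orthogonal projection of fixed rank $d$, which may depend on them arbitrarily. Then
\begin{align*}
\gamma\tr(\E\Pi\;\E Z)\le\E\tr(\Pi Z)+d\ln(n/d).
\end{align*}
\end{lemma}
\begin{IEEEproof}
We may assume $d\ge1$. Since $e^{-x}\le1-\gamma x$ on $[0,1]$,
\begin{align*}
\E e^{-Z_l}\preceq I-\gamma\E Z_l\preceq e^{-\gamma\E Z_l}.
\end{align*}
The logarithm is operator monotone, so $\log\E e^{-Z_l}\preceq-\gamma\E Z_l$. Let $S=\gamma\E Z-Z$. Applying (\ref{eq:tropp}), with $\gamma\E Z$ as a deterministic summand, gives $\E\tr e^S\le n$.

Evaluating $e^S$ on an orthonormal basis of the range of $\Pi$ and using convexity gives $\tr e^S\ge d\,e^{\tr(\Pi S)/d}$. By Jensen's inequality, $\E\tr(\Pi S)\le d\ln(n/d)$, which is the claim.
\end{IEEEproof}

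\begin{IEEEproof}[Proof of Theorem~\ref{thm5}]
Take $G$ from Lemma~\ref{lem2}. Put $\bar\Psi_j=\E\Psi_j$ and
\begin{align*}
\Xi=\sum_{i,j}\E\tr\big(\bar\Psi_jH_{ij}\Pi_iH_{ij}^H\big).
\end{align*}
We bound $\Xi$ from both sides.

\emph{Step 1 (receivers).} Fix $j$. By (iii), the operators $Z_i=H_{ij}\Pi_iH_{ij}^H$ are independent across $i$, and they lie between $0$ and $I$. By (i),
\begin{align*}
\tr(\Psi_jZ_i)=\|\Psi_jH_{ij}\Pi_i\|^2\le b_{ij}.
\end{align*}
Apply Lemma~\ref{lem3} with the projection $\Psi_j$, and sum over $j$. By concavity, $\sum_jr_j\ln(n/r_j)\le b\ln(Jn/b)\le b\ln J$. Hence
\begin{align}\label{eq:rxside}
\gamma\,\Xi\le b\,(1+\ln J).
\end{align}

\emph{Step 2 (transmitters).} Fix $i$. Since $\bar\Psi_j$ is deterministic, the operators $Z_j=H_{ij}^H\bar\Psi_jH_{ij}$ are independent across $j$, and they lie between $0$ and $I$. By left invariance, we may replace $\bar\Psi_j$ by $\av(\bar\Psi_j)$ when computing $\E Z_j$. This operator commutes with $H_{ij}$, so $\E Z_j=\kappa\av(\bar\Psi_j)$. Apply Lemma~\ref{lem3} with the projection $\Pi_i$, and sum over $i$. As in Step 1, $\sum_it_i\ln(n/t_i)\le b\ln K$, and we obtain
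\begin{align}\label{eq:txside}
\gamma\kappa\tr(AB)\le\Xi+b\ln K .
\end{align}

Combine (\ref{eq:rxside}), (\ref{eq:txside}) and Lemma~\ref{lem2}, divide by $b$, and let $\epsilon\to0$. This gives
\begin{align*}
\frac RM=\frac bn\le\frac{1+\ln J}{\kappa\gamma^2}+\frac{\ln K}{\kappa\gamma}.
\end{align*}
Since $\kappa\ge0.9$, we have $1/(\kappa\gamma^2)<3$ and $1/(\kappa\gamma)<2$.
\end{IEEEproof}

\end{document}
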